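\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}

\newcommand{\nil}{\mathbf{null}}
\newcommand{\plen}{\mathit{pathLength}}
\newcommand{\TB}{\mathcal{T_B}}
\newcommand{\LA}{\mathcal{T_{LA}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lC}{\mathsf{C}}

\title{Optimal Encodings and Model Sizes for Singly Linked Lists with Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
SLH is the theory of singly linked lists with length, sharing and cycles due to David, Kroening and Lewis. Their small model theorem turns a formula of size $n$ with $p$ pointer variables into $O(np)$ arithmetic constraints. We show that $O(n\log p)$ constraints suffice for every formula. Over linear arithmetic this is optimal for all $2\le p\le n$, even for encodings that use arrays at unit cost. We also determine how large the smallest model of such a formula can be: in the worst case it has $p^{\Theta(n)}$ cells, although linear arithmetic with arrays can only force numbers of magnitude $2^{O(n)}$. Both lower bounds are unconditional.
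\end{abstract}

\section{Introduction}

Proofs about list programs often need to know both how the lists are connected and how long they are. David, Kroening and Lewis~\cite{DKL} designed the theory SLH for such proofs. Their main theorem says that each heap in a counterexample can be replaced by its \emph{kernel}, a weighted graph with at most $2p$ vertices, where $p$ is the number of pointer variables. From this they obtain a reduction of a formula of size $n$ to $O(np)$ constraints of the background arithmetic, an array access counting as one operation.

The number of vertices leaves little room for improvement, since $p-1$ disjoint lassos and the null cell have a kernel with $2p-1$ vertices. Two other quantities are left undetermined. One is the size of the reduction, which is quadratic when $p$ is comparable with $n$. The other is the size of the counterexample in memory, where an edge of weight $k$ stands for $k$ cells. We determine the first up to a constant factor, and the second up to a constant in the exponent.

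\begin{framed}
\noindent\emph{Contributions:}

\noindent * Every SLH formula has an encoding of size $O(n\log p)$, which only reads its arrays. It also has an encoding of size $O(n\log p\log n)$ without arrays (Theorem~\ref{thm:upper}).

\noindent * Over linear arithmetic, every satisfiable formula has a model with $p^{O(n)}$ cells (Corollary~\ref{cor:small}).

\noindent * Over linear arithmetic, the bounds $O(n\log p)$ and $p^{O(n)}$ are optimal throughout the range $2\le p\le n$, already for conjunctions (Theorem~\ref{thm:lower}).
\end{framed}

\section{Motivation}\label{sec:motivation}

Suppose that the list at $x$ consists of three nonempty blocks, whose last cells are $a$, $b$ and $c$. The following code moves the third block to the front and measures a prefix of the result.
\begin{verbatim}
    c->next = x;  x = b->next;  b->next = NULL;
    k = pathLength(x, a);
\end{verbatim}
Each block may consist of many sublists of unknown length. Repeating the code with different cut points therefore describes a dense system of linear equations, with a constant number of symbols per equation. An encoding that walks along each measured path writes this system out in full. We want to know how much of that work can be shared.

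Balanced trees suggest an answer for straight-line code, but a formula is more general than a program. Its Boolean structure decides which heaps are related, and the relations can be negated or circular. For instance, $h=\mathit{lookup}(h,x,x)$ holds when $x$ lies on a cycle that no other pointer reaches. So an encoding must also recognise when different sequences of operations lead to isomorphic heaps.

\section{Theory of Singly Linked Lists with Length}

\subsection{Syntax of SLH}

Let $P$ be a set of $p$ pointer variables that includes $\nil$. The theory $\LA$ is that of $(\Z,0,1,+,-,<)$, and the background theory $\TB$ may add any further operations. A formula of SLH[$\TB$] is a Boolean combination of
\begin{itemize}
\item atoms of $\TB$, which may contain terms $\plen(h,x,y)$;
\item atoms $\mathit{circular}(h,x)$;
\item transformer atoms $h'=\tau(h)$, where $\tau(h)$ is $\mathit{new}(h,x)$, $\mathit{assign}(h,x,y)$, $\mathit{lookup}(h,x,y)$ or $\mathit{update}(h,x,y)$.
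\end{itemize}
Here $h,h'$ are heap variables and $x,y\in P$. The variable $\nil$ is never reassigned. The predicates $\mathit{alias}$, $\mathit{isPath}$ and $\mathit{isNull}$ of~\cite{DKL} are abbreviations.

The \emph{size} of a formula is its number of symbols. Numerals and constant factors abbreviate repeated doubling with fresh variables, so they are charged by their binary length. We write $n$ for the size of the given formula and assume $2\le p\le n$.

\subsection{Semantics of SLH}

A \emph{heap} is a finite set of cells with a successor function, together with a target cell for each pointer. For convenience the target of $\nil$ is its own successor. Two heaps are \emph{isomorphic} if the parts reachable from their pointers are.

The term $\plen(h,x,y)$ is the least number of steps from $x$ to $y$, with $-1$ as the code for $\infty$. The atom $\mathit{circular}(h,x)$ says that $x$ is not null and lies on a cycle. The four transformers execute $x=\mathit{new}()$, $x=y$, $x=y{\to}\mathit{next}$ and $x{\to}\mathit{next}=y$. A new cell has successor null, and an update at null does nothing. Other conventions for $\infty$ and for null dereferences cost constantly many symbols per atom.

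The atom $h'=\tau(h)$ holds if its two sides are isomorphic. For weighted heaps this corresponds to the homeomorphism of~\cite{DKL}.

\begin{definition}[Encoding]
An encoding of $\phi$ is a quantifier-free formula $\psi$ over $\TB$ and integer arrays, such that an assignment to the numeric variables of $\phi$ extends to a model of $\phi$ iff it extends to a model of $\psi$. Array read, write and equality each count as one symbol.
\end{definition}

Validity is decided by encoding the negation, so from now on we speak of models rather than counterexamples.

\section{Deciding Validity of SLH}

We will cut heaps into nested pieces in a way that respects isomorphism, and such that a transformer disturbs only $O(\log p)$ pieces. All the heaps of a model then share a description of size $O(n\log p)$. The encoding guesses this description and checks it.

\subsection{Views and Moves}

\begin{definition}[Pointer Graph]
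A pointer graph is a finite directed graph with all outdegrees $1$, in which some vertices of indegree $0$ are labelled by distinct pointers. We identify a pointer with its vertex and call its successor its target. For a set $R$ of pointers, $G|R$ is the subgraph reachable from $R$. The graph is \emph{trim} if every vertex is reachable from a pointer. A \emph{view} of $G$ is a subgraph $G|\{x,y\}$.
\end{definition}

A heap gives a trim pointer graph by adding one vertex per pointer and discarding unreachable cells. After contracting unbranched paths, a view is described by $O(1)$ integers. Each value of $\plen$ or $\mathit{circular}$ can be read from a view.

\begin{lemma}[Views Determine the Graph]\label{lem:views}
Two trim graphs with the same pointers are isomorphic iff all their corresponding views are.
\end{lemma}
\begin{proof}
An isomorphism restricts to the views. Conversely, send the $i$-th successor of $x$ in one graph to the $i$-th successor of $x$ in the other. Whether it equals the $j$-th successor of $y$ is decided by the view on $\{x,y\}$. So the map is well defined and bijective, and it preserves edges and labels. \qed
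\end{proof}

We reserve seven pointers $r_0,\dots,r_6$ outside $P$ and use three kinds of \emph{move}.
\begin{itemize}
\item An \emph{insertion} adds a path of new vertices that starts at a new pointer. Its last edge enters an unlabelled vertex, old or new.
\item A \emph{deletion} is the inverse of an insertion.
\item A \emph{redirection} replaces an edge $(u,a)$ by $(u,b)$, where $u$ is the target of $r_1,r_2$, $a$ is the target of $r_3,r_4$, and $b$ is the target of $r_5,r_6$.
\end{itemize}
Each transformer is a \emph{chain} of at most $13$ moves. For $\mathit{assign}$, $\mathit{lookup}$ and $\mathit{new}$, insert $r_0$ at the intended target, delete $x$, insert $x$ at the target of $r_0$, and delete $r_0$. In the case of $\mathit{new}$, the first insertion must have two edges and end at the null cell. For an update at a non-null cell, insert $r_1,\dots,r_6$, redirect, and delete them. For an update at null, insert and delete $r_0$.

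The side conditions of a chain concern $O(1)$ views and the length of an insertion. Any chain that meets them implements its transformer. Conversely, a true transformer atom is witnessed by a chain of trim graphs.

\subsection{Heap Decomposition}

Let $J=\lceil\log_2p\rceil+1$. Give each $x\in P$ a random \emph{level} $\lambda(x)\in\{1,\dots,J\}$, with $\Pr[\lambda(x)\ge j]=2^{1-j}$. Reserved pointers have level $J$. Give every pointer an infinite random bit string, its \emph{key}. These choices are independent, and the same choices are used for all graphs. Almost surely the keys are distinct.

Fix a trim graph $G$. A \emph{branch at $v$} consists of an edge into $v$ that lies on no cycle, together with all edges from which that edge can be reached. We also regard each connected component as a branch at an extra point $*$. The branches that contain a given edge are nested.

Let $R$ be a set of pointers. The \emph{$R$-nodes} are $*$ and the vertices of $G|R$ whose indegree in $G|R$ is not $1$. Every cycle of $G|R$ contains one, so they cut $G|R$ into paths. An \emph{$R$-segment} consists of one such path, its \emph{spine}, and the branches at inner vertices of the spine that contain no pointer of $R$. The \emph{$R$-bush} at an $R$-node $v$ is the set of branches at $v$ that contain no pointer of $R$. The segments and bushes partition the edges of $G$.

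Let $R_j$ be the set of pointers of $G$ with level at least $j$. We write $j$-node, $j$-segment and $j$-bush when $R=R_j$. Every $(j+1)$-node is a $j$-node. The \emph{level} of a branch is the highest level of its pointers. A branch of level $i$ has as its \emph{address} the string $0^{J-i}1$ followed by the key of its first pointer, in a fixed order of all pointers. Let $B(v,\sigma)$ be the set of branches at $v$ whose address begins with $\sigma$. The $j$-bush at $v$ is then $B(v,0^{J+1-j})$.

\begin{definition}[Pieces]
A \emph{bundle} is a nonempty set $B(v,\sigma)$ such that, for some $j\le J+1$, $v$ is a $j$-node and $\sigma$ begins with $0^{J+1-j}$. The \emph{pieces} of $G$ are its bundles and its $j$-segments for all $j$. The \emph{root} is the bundle of all components. A segment is \emph{bare} if it equals its spine.
\end{definition}

The bare segments are exactly the $1$-segments. The \emph{boundary} of a segment is the pair of ends of its spine, and that of $B(v,\sigma)$ is $v$. The other vertices of a piece are \emph{inner}, and all edges incident with them belong to the piece. When we consider a segment on its own, we keep its two ends distinct and unlabelled.

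Every piece $X$ that is not bare is partitioned into \emph{parts}.
\begin{itemize}
\item A bundle with several branches has two parts, separated by the first bit at which their addresses disagree.
\item Otherwise $X$ is a segment or a single branch. Let $i$ be the highest level of a pointer among its inner vertices. Its parts are the $i$-segments contained in it and the nonempty $i$-bushes at its inner $i$-nodes.
\end{itemize}
The parts depend only on the isomorphism type of $X$, with its kind, labels and boundary. In the second case there are $O(y)$ parts if $X$ has $y$ inner pointers of level $i$, because each such pointer contributes at most two $i$-nodes.

A \emph{skeleton} is a set of pieces obtained from the root by repeatedly \emph{expanding} a piece into its parts. Its \emph{cost} is the number of pieces that appear in the process.

\begin{lemma}[Pieces Form a Tree]\label{lem:tree}
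Every piece belongs to some skeleton. The $j$-segments and nonempty $j$-bushes form a skeleton $S_j$. Any skeleton $S$ has cost at most $4|S|$.
\end{lemma}
\begin{proof}
The set $S_{J+1}$ consists of the root. To pass from $S_{j+1}$ to $S_j$, expand the segments that have an inner pointer of level $j$. Split each bush until only the $j$-bush and single branches of level $j$ remain, and expand those branches. Every piece appears along the way. Only a single branch can have just one part, and that part is a segment. So a tree of expansions has no two consecutive unary nodes, which gives the bound on the cost. \qed
\end{proof}

For an edge $e$, let $c_G(e)$ be the total number of parts of the pieces containing $e$.

\begin{lemma}[Edges are Cheap to Expose]\label{lem:cheap}
For fixed $G$ and $e$, $\Ex\,c_G(e)=O(\log p)$.
\end{lemma}
\begin{proof}
\emph{Segments.} A segment whose highest inner pointer has level $i$ is an $(i+1)$-segment, and $i<J$. Let $Y_i$ count the pointers of level $i$ in the $(i+1)$-segment containing $e$, if there is one. It suffices to show $\Ex Y_i\le4$.

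Put $R=R_{i+1}$. Let $\mathcal E_x$ be the event that $e$ and the edge out of $x$ lie in the same $(R\setminus\{x\})$-segment. It is independent of $\lambda(x)$. Since $\Pr[\lambda(x)=i]=\Pr[\lambda(x)>i]$ for $x\in P$,
\[
\Ex Y_i\le\Ex\,|\{x\in R:\mathcal E_x\}|.
\]
Suppose $x\in R$ satisfies $\mathcal E_x$. Its path enters the spine of that segment at a vertex $w$ of indegree $2$ in $G|R$. The segment splits into the $R$-bush at $w$ and three $R$-segments incident with $w$, one of which starts at $x$. So $w$ is on the boundary of the $R$-segment or $R$-bush containing $e$. There are at most two choices of $w$, and then at most two of $x$.

\emph{Single branches.} For $i<j\le J$, let $Z_{ij}$ count the pointers of level $i$ that share with $e$ a branch containing no pointer of $R_j$. The event that $x$ shares with $e$ a branch containing no pointer of $R_j\setminus\{x\}$ is independent of $\lambda(x)$. It holds for at most one $x\in R_j$, as the branches containing $e$ are nested. Comparing $\Pr[\lambda(x)=i]$ with $\Pr[\lambda(x)\ge j]$ gives
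\begin{equation}\label{eq:Z}
\Ex Z_{ij}\le2^{j-i-1}.
\end{equation}
Let $\beta_1\subset\dots\subset\beta_r$ be the single-branch bundles containing $e$, where $\beta_s$ is at $v_s$ and has level $i_s$. Put $i_{r+1}=J+1$. For $s<r$, every pointer that reaches $v_s$ lies in $\beta_{s+1}$, so $v_s$ is a $j$-node only for $j\le i_{s+1}$. Hence all branches in bundles at $v_s$ have level below $i_{s+1}$. In particular $i_1<\dots<i_r$. The branch $\beta_s$ has $O(Z_{i_s,i_s+1})$ parts if $i_s<J$, and $O(|R_J|)$ parts otherwise. By~\eqref{eq:Z} and $\Ex|R_J|\le8$, the expected total is $O(J)$.

\emph{Other bundles.} Each has two parts and has some $\beta_s$ as a member. If its branches have different levels, it is determined by the highest of them, which lies in $[i_s,i_{s+1})$. There are at most $J$ such bundles.

The rest consist of branches of level $i_s$. Let $b_s$ be the number of such branches at $v_s$. Their keys are independent. Given the levels, the expected number of these bundles that contain $\beta_s$ is therefore at most
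\[
\sum_{d\ge0}\min(1,b_s2^{-d})\le\log_2b_s+3.
\]
For $s\ge r-1$ we use $b_s\le p+7$. For $s\le r-2$, put $i=i_s$ and $j=i_{s+1}+1\le J$. Then $b_s\le Z_{ij}$, so $\log_2b_s\le2(j-i)+4^{i-j}Z_{ij}$. These terms sum to at most $4J+\sum_{i<j}4^{i-j}Z_{ij}$, whose expectation is $O(J)$ by~\eqref{eq:Z}. \qed
\end{proof}

\begin{lemma}[Moves are Local]\label{lem:local}
Let $G$ and $G'$ be fixed trim graphs related by a move. They have skeletons of expected cost $O(\log p)$ that differ only in bare segments. The difference is the move itself, together with the subdivision of at most one bare segment.
\end{lemma}
\begin{proof}
For a redirection, take $S_J$ in both graphs. The vertices $u,a,b$ are $J$-nodes in both, since each is the target of two reserved pointers. So the skeletons differ only in the redirected edge, which is a bare segment. They have $O(|R_J|)$ pieces.

By symmetry it remains to treat an insertion from $G$ to $G'$. Let $e'$ be the edge out of the new pointer. If the new path ends at an old vertex $a$, let $e$ be the edge out of $a$. Otherwise ignore $e$ below.

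Every $j$-node of $G$ is a $j$-node of $G'$. A $j$-segment that avoids $e$ does not have $a$ as an inner vertex, so it remains a $j$-segment. The branches of $G$ that avoid $e$ are exactly the branches of $G'$ that avoid $e'$. So if a bundle $X=B(v,\sigma)$ of $G$ avoids $e$, the bundle $B(v,\sigma)$ of $G'$ is either $X$, or $X$ with one more branch, which contains $e'$. If $X$ is a single branch, we can exclude the second case by lengthening $\sigma$.

Thus a piece of $G$ that is not a piece of $G'$ either contains $e$, or has two parts and is determined by a bundle of $G'$ containing $e'$. Starting at the root of $G$, expand such pieces unless they are bare. The resulting skeleton $S$ costs at most $1+c_G(e)+2c_{G'}(e')$.

In $G'$, expand every piece that is neither bare nor in $S$, obtaining $S'$. The non-bare members of $S$ are edge-disjoint pieces of $G'$, so they all belong to $S'$. None has $a$ as an inner vertex, since none contains the new edge into $a$. The skeletons therefore differ as claimed, and $|S'|\le|S|+2$. Lemmas~\ref{lem:tree} and~\ref{lem:cheap} bound the costs. \qed
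\end{proof}

\subsection{Checking a Model}

We describe graphs by a grammar. A \emph{diagram} is a graph whose vertices may be labelled by pointers, and whose edges each carry a positive weight or a binary symbol. Unary symbols may be attached to vertices, and nullary symbols may stand alone. A \emph{grammar} is a list of rules, each defining one symbol by a diagram over earlier symbols. We require the following of a rule.
\begin{itemize}
\item A unary rule has an exit vertex. A binary rule has an exit and a distinct entry that reaches it. These vertices are unlabelled.
\item The exit has outdegree $0$, and every other vertex has outdegree $1$.
\item Pointers and the entry have no incoming edges and no unary symbols.
\end{itemize}
Expanding a symbol glues its diagram in its place. Expanding all symbols, and replacing weights by paths, turns a nullary symbol into a pointer graph, provided that no label is repeated.

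In one pass we can check the rules and compute the number of vertices generated by each symbol, and the distance from entry to exit for each binary symbol. With these distances, a view can be computed in linear time from any partial expansion in which its two pointers appear.

Our machine is a nondeterministic RAM. In one step it can guess an integer, add, subtract, compare or access memory.

\begin{lemma}[Models have Short Certificates]\label{lem:check}
Suppose values are given for all $\plen$ terms, $\mathit{circular}$ atoms and transformer atoms of a formula. A fixed machine, stopped after $O(n\log p)$ steps, can accept iff some heaps realise these values. An accepting run computes the sizes of such heaps.
\end{lemma}
\begin{proof}
The machine proceeds as follows.
\begin{enumerate}
\item Replace each false atom $h'=\tau(h)$ by a true atom $g=\tau(h)$ with $g$ fresh. Guess two pointers, and require the views of $g$ and $h'$ on them to be non-isomorphic.
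\item The true transformer atoms connect the heap variables into classes. For a class $C$, let $P_C$ consist of $\nil$ and the pointers in atoms, terms and views involving $C$. Then $\sum_C|P_C|=O(n)$. Choose a representative of each class. Replace each true transformer atom by its chain, with fresh intermediate variables.
\item Guess a grammar and a nullary symbol for each variable. For each representative, expand all symbols, keeping the weights. Check that each pointer of $P_C$ occurs once, that no other pointer occurs, and that the target of $\nil$ is its own successor.
\item Check each condition on views by guessing suitable partial expansions. For each move, guess partial expansions of both sides. Check, up to a guessed isomorphism of diagrams, that they differ by carrying out the move on weighted edges, with at most one subdivision.
\end{enumerate}
The running time is linear in $n$, the size of the grammar and the sizes of the expansions.

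Suppose the machine accepts. The two ends of a chain have the same multiset of labels, and a chain preserves the loop at null in both directions. So the checks in step~3 carry over to the whole class, and the intermediate graphs have no repeated labels either. By step~4 the generated graphs satisfy all moves and conditions on views. Sending the pointers outside $P_C$ to null gives heaps that realise the input.

Conversely, take heaps that realise the input. Lemma~\ref{lem:views} provides the pointers for step~1. Restrict the graphs in each class $C$ to $P_C$. This preserves the true atoms and the required views. Fix chains of trim graphs, and only then choose the levels and keys. Introduce one symbol for each isomorphism type of non-bare piece, with a rule listing its parts. Bare segments become weighted edges. Isomorphic graphs get the same root symbol, so the choice of symbols is consistent even when the atoms form cycles.

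There are $O(n)$ views and moves. By Lemmas~\ref{lem:cheap} and~\ref{lem:local}, their expansions have expected total cost $O(n\log p)$. A representative has $O(|P_C|)$ bare segments, so its full expansion and all its rules have size $O(|P_C|)$. When we cross a move, the only pieces that can need new rules are those expanded in Lemma~\ref{lem:local}. Hence the grammar also has expected size $O(n\log p)$. Some choice of levels and keys attains the bound on the total. \qed
\end{proof}

\begin{theorem}[SLH has Small Encodings]\label{thm:upper}
Every SLH[$\TB$] formula of size $n$ with $p$ pointer variables has an encoding of size $O(n\log p)$ whose only array operation is read. It also has an encoding of size $O(n\log p\log n)$ without arrays. Both can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Replace the heap terms and atoms by fresh variables. It remains to say that the machine of Lemma~\ref{lem:check} accepts their values within $T=O(n\log p)$ steps, the first $O(n)$ of which load the input. We use the standard check of a sorted memory trace~\cite{GS,BCGT}.

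Each step has $O(1)$ variables and constraints for its registers, its program counter and its time. The time variables also supply the indices in the input. Each step produces a record (address, time, old value, new value). Introduce a second list of $T$ records, strictly increasing in (address, time). In it, each old value must equal the preceding new value if the addresses agree, and $0$ otherwise. The memory accesses are consistent iff such a list can be chosen as a permutation of the first.

To enforce this, require four arrays to hold the first list at indices $1,\dots,T$, and look up each record of the second list at an index in that range. This takes $O(T)$ symbols. Without arrays, connect the lists by a network of $O(T\log T)$ two-way switches that can realise every permutation~\cite{Waksman}. \qed
\end{proof}

If heaps are restricted to fewer than $2^w$ cells, the machine needs only integers of $O(w+\log n)$ bits. The second encoding then expresses the heap constraints by $O((w+\log n)\,n\log p\log n)$ propositional clauses.

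\begin{lemma}[Arithmetic has Small Solutions]\label{lem:solutions}
A satisfiable quantifier-free formula of size $m$ over $\LA$ and arrays has a model in which every integer variable has absolute value $2^{O(m)}$.
\end{lemma}
\begin{proof}
Name every integer subterm by a variable, fix a model, and sort the variables by value. Form a system from the defining equations $x=0$, $x=1$, $x=y\pm z$ and the true constraints $x=y$ or $x+1\le y$ between neighbours in the sorted order. Every integer solution extends to a model: take a permutation $\rho$ of $\Z$ that sends the old values to the new ones, and replace each array $a$ by $\rho\circ a\circ\rho^{-1}$.

An integer system $Ax\le b$ in $k$ unknowns that has an integer solution has one with entries at most $(k+1)\Delta$ in absolute value, where $\Delta$ is the largest absolute subdeterminant of $(A\;b)$~\cite[Theorem~17.1]{Schrijver}. Our system has $O(m)$ rows of bounded norm, so $\Delta=2^{O(m)}$ by Hadamard's inequality. \qed
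\end{proof}

\begin{corollary}[SLH has Small Heaps]\label{cor:small}
Every satisfiable SLH[$\LA$] formula has a model whose heaps have $p^{O(n)}$ cells.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:solutions} to the first encoding. The sizes of the heaps are among the values of its variables. \qed
\end{proof}

\section{Lower Bounds for SLH}

By Lemma~\ref{lem:solutions}, both lower bounds will follow from a formula that forces a list of length $p^{\Omega(n)}$. We first show that list operations can multiply by certain polynomials at constant cost per coefficient. We then find such a polynomial whose roots outside the unit circle have a large product. Finally, we turn this product into a linear system that has only large solutions.

\subsection{Multiplying with Lists}

\begin{definition}[Rotation Word]
For positive integers $\alpha,\beta,\gamma$, divide $\{0,\dots,\alpha+\beta+\gamma-1\}$ into consecutive intervals of these sizes, labelled $\lA,\lB,\lC$. The rotation $(\alpha,\beta,\gamma)$ is the map $x\mapsto x+\gamma \bmod(\alpha+\beta+\gamma)$. A rotation word $U=U_0\cdots U_{r-1}$ is the sequence of labels of distinct consecutive points $x_0,\dots,x_{r-1}$ of an orbit.
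\end{definition}

Like the code in Section~\ref{sec:motivation}, a rotation moves the third block to the front. To a word $U$ we associate the polynomial
\[
f_U(a,b,c)=\sum_{i\,:\,U_i=\lA}a^{\alpha_i}b^{\beta_i}c^{\gamma_i},
\]
where $\alpha_i,\beta_i,\gamma_i$ count the letters $\lA,\lB,\lC$ in $U_0\cdots U_{i-1}$.

\begin{lemma}[Lists Multiply Polynomials]\label{lem:multiply}
Let $U$ be a rotation word, and let $\delta_\lA,\delta_\lB,\delta_\lC$ and $D$ be positive integers with $\sum_i\delta_{U_i}\le D$. Put $F(z)=f_U(z^{\delta_\lA},z^{\delta_\lB},z^{\delta_\lC})$. There is an SLH[$\LA$] conjunction of size $O(D)$ with $2D+1$ pointers that can be satisfied with given numeric values $w_g,y_q$ iff all $w_g\ge1$ and
\[
\sum_{0\le q<2D}y_qz^q=F(z)\sum_{0\le g<D}w_gz^g.
\]
Each of its models has a heap with at least $\sum_gw_g$ cells.
\end{lemma}
\begin{proof}
Use pointers $\mathit{first}_g$ and $\mathit{last}_g$ for $0\le g<D$. In the initial heap $h$ require
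\[
w_g\ge1,\quad \plen(h,\mathit{first}_g,\mathit{last}_g)=w_g-1,\quad \plen(h,\mathit{last}_g,\mathit{first}_{g+1})=1,
\]
where $\mathit{first}_D$ means $\nil$. This gives an acyclic list made of $D$ disjoint sublists of sizes $w_g$.

Let $s_i=\delta_{U_0}+\dots+\delta_{U_{i-1}}$. For each $i<r$, call sublist $g$ \emph{active} at time $g+s_i$, with \emph{position} $x_i$. Sublists active at the same time $q$ have distinct positions. Let $\Lambda_q$ list them in order of position. The labels of the positions divide $\Lambda_q$ into three blocks, and the size of the $\lA$-block in cells is
\[
\sum_{i\,:\,U_i=\lA}w_{q-s_i},
\]
omitting indices out of range. This is the required value of $y_q$.

We process the times in increasing order, and at time $q$ we link the sublists of $\Lambda_q$ in order. The rotation translates each of its three intervals. So $\Lambda_q$ is the concatenation of the $\lC$-block of $\Lambda_{q-\delta_\lC}$, the $\lA$-block of $\Lambda_{q-\delta_\lA}$ and the $\lB$-block of $\Lambda_{q-\delta_\lB}$, with at most two changes. A sublist that had position $x_{r-1}$ leaves, and a sublist enters at position $x_0$.

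Hence all but at most five adjacent pairs $(g,g')$ of $\Lambda_q$ were already adjacent when $g$ was last active. For each exceptional pair, apply $\mathit{update}$ to $\mathit{last}_g$ and $\mathit{first}_{g'}$, naming the result by a fresh heap variable. The other links are still in place, because the successor of $\mathit{last}_g$ changes only when $g$ is active. Now require $y_q$ to be one more than the path length from the first to the last cell of the $\lA$-block, or $0$ if that block is empty. Each time contributes $O(1)$ symbols. \qed
\end{proof}

\subsection{Polynomials with Large Roots}

Let $\T$ be the complex unit circle, and let $\ln^+x=\max(0,\ln x)$. Integrals over $\T$ and its powers use the uniform probability measure. We use Jensen's formula in the form
\begin{equation}\label{eq:jensen}
\int_\T\ln|x+y\zeta|\,d\zeta=\ln\max(|x|,|y|).
\end{equation}
In particular $\int_\T\ln|1-a|\,da=0$, and so
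\[
\kappa=\int_{\T^2}\ln\max(|1-a|,|1-b|)\,da\,db>0.
\]

\begin{lemma}[Substitutions Preserve Rotation Words]\label{lem:subst}
Each of the substitutions $\lC\mapsto\lB\lC$, $\lC\mapsto\lC\lA$ and $(\lA,\lB,\lC)\mapsto(\lB\lC,\lA\lC,\lA)$ maps rotation words to rotation words.
\end{lemma}
\begin{proof}
Identify the points of the rotation $(\alpha,\beta,\gamma)$ with a set $I$ of points of a larger rotation, as follows.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
Substitution & Larger rotation & The $\alpha+\beta+\gamma$ points of $I$\\\hline
first & $(\alpha,\beta+\gamma,\gamma)$ & the first ones\\
second & $(\alpha+\gamma,\beta,\gamma)$ & the last ones\\
third & $(\beta+\gamma,\alpha,\alpha+\beta)$ & the first ones, in reverse order
\end{tabular}
\end{center}
In each case a point of $I$ returns to $I$ in one or two steps, and arrives at its image under the original rotation. The labels read before the return spell the image of its letter. The excursions from distinct points of $I$ are disjoint. \qed
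\end{proof}

\begin{lemma}[Rotation Words with Little Cancellation]\label{lem:growth}
There is an integer $K\ge1$ such that, for every $m$, some rotation word $U$ of length at most $(2K)^m$ satisfies $\int_{\T^3}\ln^+|f_U|\ge\kappa m/6-1$.
\end{lemma}
\begin{proof}
Start with the words $(A,B,C)=(\lA,\lB,\lC)$ and perform $m$ rounds of
\[
W=B^kCA^l,\qquad(A,B,C)\leftarrow(BW,AW,A),
\]
with all exponents independent and uniform in $\{0,\dots,K-1\}$. A round is a composition of the substitutions of Lemma~\ref{lem:subst}, so $A,B,C$ remain rotation words. Their maximum length grows by a factor of at most $2K$ per round.

Choose $(a_0,b_0,c_0)\in\T^3$ uniformly. Let the letters act on $\mathbb C$ by
\[
\lA(\xi)=a_0\xi+1,\qquad\lB(\xi)=b_0\xi,\qquad\lC(\xi)=c_0\xi,
\]
and let words act by composition. Then $U(0)=f_U(a_0,b_0,c_0)$. Write $a,b,c,d$ for the slopes of the affine maps $A,B,C,W$ in the current round. Thus $d=b^kca^l$, and we put $s=b^k$. For fixed exponents, the maps $(a,b,c)\mapsto(a,b,d)\mapsto(bd,ad,a)$ are automorphisms of $\T^3$. All these triples are therefore uniformly distributed.

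\emph{One round.} Almost surely $A$ and $B$ have unique fixed points $\xi_A$ and $\xi_B$. We follow the vector
\[
v=(v_1,v_2)=(\xi_A-\xi_B,\;C(\xi_A)-\xi_B)
\]
in the maximum norm. Initially $\|v\|=1/|1-a_0|$, so $\Ex\ln\|v\|=0$. With $\xi_B$ as origin we have $W(\xi)=sv_2+d(\xi-v_1)$. The fixed points of $BW$ and $AW$ are then $v_1+\eta_1$ and $v_1+\eta_2$, where
\[
\eta_1=\frac{bsv_2-v_1}{1-bd},\qquad\eta_2=\frac{a(sv_2-v_1)}{1-ad}.
\]
So the next vector is
\[
v'=(\eta_1-\eta_2,\;a\eta_1-\eta_2)=\frac{Mv}{(1-ad)(1-bd)},
\]
where
\[
M=\begin{pmatrix}a-1+ad(1-b)&(b-a)s\\ a(a-b)d&\;a\bigl(b-1+bd(1-a)\bigr)s\end{pmatrix}.
\]
Expanding gives $\det M=as(1-a)(1-b)(1-ad)(1-bd)$.

Fix $a,b$ and a vector $v$ of norm $1$, and average over independent uniform $s,d\in\T$. If $|v_1|=1$, apply~\eqref{eq:jensen} to the first coordinate of $Mv$ in the variable $s$, and then to $M_{11}$ in the variable $d$. If $|v_2|=1$, use the second coordinate and $M_{22}$. Either way,
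\begin{equation}\label{eq:ideal}
\int_{(s,d)\in\T^2}\ln\|Mv\|\ \ge\ \ln\max(|1-a|,|1-b|).
\end{equation}

\emph{Choosing $K$.} The entries of $M$ have modulus at most $4$, so $\|Mv\|\ge|\det M|/8$ when $\|v\|=1$. For $\delta>0$ put $g=\ln\max(\delta,\|Mv\|)$. Then
\begin{equation}\label{eq:truncate}
\ln\|Mv\|\ge g-\ln^+\frac{8\delta}{|\det M|}.
\end{equation}
Since $\ln|\det M|$ is integrable over $(a,b,d)\in\T^3$, we can fix $\delta$, independently of $K$, so that the last logarithm has mean at most $\kappa/4$.

Let $\Phi_K(a,b,c)$ be the minimum, over all $v$ of norm $1$, of the average of $g$ over $0\le k,l<K$. If neither $a$ nor $b$ is a root of unity, the pairs $(s,d)=(b^k,b^kca^l)$ become equidistributed in $\T^2$ as $K\to\infty$. The function $g$ is continuous in $(s,d,v)$ on a compact set, so its averages converge uniformly in $v$. By~\eqref{eq:ideal},
\[
\liminf_{K\to\infty}\Phi_K(a,b,c)\ge\ln\max(|1-a|,|1-b|)
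\]
almost everywhere. As $\Phi_K\ge\ln\delta$, Fatou's lemma gives a $K$ with $\int_{\T^3}\Phi_K\ge3\kappa/4$.

\emph{Iterating.} The exponents of a round are independent of the current $a,b,c,v$. Also $\Ex\ln|(1-ad)(1-bd)|=0$. Applying~\eqref{eq:truncate} to $v/\|v\|$ gives
\[
\Ex\ln\|v'\|\ge\Ex\ln\|v\|+\kappa/2.
\]
So for some fixed sequence of exponents the final vector has $\int_{\T^3}\ln\|v\|\ge\kappa m/2$. Now $\xi_A=f_A/(1-a)$, $\xi_B=f_B/(1-b)$ and $C(\xi_A)=c\xi_A+f_C$, whence
\[
\|v\|\le\frac{8\max(|f_A|,|f_B|,|f_C|)}{|1-a|\,|1-b|}.
\]
The integrals of $\ln^+|f_A|$, $\ln^+|f_B|$ and $\ln^+|f_C|$ thus sum to at least $\kappa m/2-\ln8$. One of the three words is as required. \qed
\end{proof}

Given $m$, take this word $U$ and put
\[
\ell=(2K)^m,\quad D=\ell^7,\quad F(z)=f_U(z,z^{\ell^2},z^{\ell^4}),\quad E(z)=z^D+4zF(z)+2.
\]
We have $\deg F<\ell^5$, and Lemma~\ref{lem:multiply} applies to $F$ and $D$. The polynomial $E$ is monic, and it is irreducible by Eisenstein's criterion at $2$. Let $\mu=\prod_\alpha\max(1,|\alpha|)$ be its Mahler measure, where $\alpha$ ranges over its roots.

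\begin{lemma}[The Roots are Large]\label{lem:mahler}
There is a constant $\varepsilon>0$ such that $\mu\ge D^\varepsilon$ for all large $m$.
\end{lemma}
\begin{proof}
For uniform $\theta\in[0,1)$, the point $(\theta,\ell^2\theta,\ell^4\theta)\bmod1$ is equally likely to lie in each of the $\ell^6$ grid cubes of side $\ell^{-2}$. On such a cube of angles, $f_U$ varies by at most $2\pi$, being a sum of at most $\ell$ monomials of degree at most $\ell$. Hence
\[
\int_\T\ln^+|F|\ge\kappa m/6-1-2\pi.
\]
Let $H=4zF+2$, fix $\omega\in\T$, and let $s\in[0,1]$. The derivative of $H(e^{s/D}\omega)$ in $s$ has modulus at most $4e\ell^6/D$, which is at most $1/2$ for large $m$. So
\[
q(s)=e^s-|H(e^{s/D}\omega)|
\]
increases with slope at least $1/2$. It follows that $|q(s)|\ge|s-s_0|/2$ for some $s_0\in[0,1]$, and so $\int_0^1\ln|q|\ge-3$. If $|F(\omega)|\ge2$, we also have $|q(s)|\ge4|F(\omega)|-5/2-e\ge|F(\omega)|$. Since $|E(e^{s/D}\omega)|\ge|q(s)|$, in all cases
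\[
\int_0^1\ln|E(e^{s/D}\omega)|\,ds\ge\ln^+|F(\omega)|-4.
\]
On the other hand, \eqref{eq:jensen} gives
\[
\int_\T\ln|E(e^{s/D}\omega)|\,d\omega=\sum_\alpha\ln\max(e^{s/D},|\alpha|)\le\ln\mu+1.
\]
Thus $\ln\mu\ge\kappa m/6-O(1)$, while $\ln D=7m\ln(2K)$. \qed
\end{proof}

\subsection{Forcing Long Lists}

\begin{lemma}[A System with Only Large Solutions]\label{lem:bezout}
Let $m$ be large and let $N\ge D^3$ be prime. There is an integer $k\in[1,9D^2]$ such that $E$ and $z^N-k$ have no common root, and every positive integer $t$ of the form
\begin{equation}\label{eq:bezout}
t=E(z)u(z)-(z^N-k)v(z),\qquad u,v\in\Z[z],
\end{equation}
satisfies $t\ge\mu^{N/2}$.
\end{lemma}
\begin{proof}
Let $\chi(X)=\prod_\alpha(X-\alpha^N)\in\Z[X]$. Its roots are distinct. Otherwise a ratio of two roots of $E$ would be a primitive $N$-th root of unity, of degree $N-1>D^2$ over $\mathbb Q$. So the absolute resultant $\Delta$ of $\chi$ and $\chi'$ satisfies
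\[
1\le\Delta=\prod_{\alpha\ne\beta}|\alpha^N-\beta^N|\le2^{D^2}\mu^{2DN}.
\]
Suppose $\chi(k)\ne0$ and~\eqref{eq:bezout} holds. Then $v(\alpha)=t/(k-\alpha^N)$ for every root $\alpha$, so
\[
t\,\chi'(k)/\chi(k)=\sum_\alpha v(\alpha)\in\Z.
\]
As $\gcd(\chi(k),\chi'(k))$ divides $\Delta$, we obtain
\begin{equation}\label{eq:gcd}
t\ge|\chi(k)|/g_k,\qquad\text{where }g_k=\gcd(\chi(k),\Delta).
\end{equation}

Put $Q=9D^2$. For distinct integers $k_0,\dots,k_D\in[1,Q]$, Lagrange interpolation of the monic polynomial $\chi$ gives
\[
1=\sum_i\frac{\chi(k_i)}{\prod_{j\ne i}(k_i-k_j)}.
\]
The $i$-th denominator divides $(k_i-1)!\,(Q-k_i)!$, and hence $Q!$. So any common divisor of $D+1$ of the numbers $g_1,\dots,g_Q$ divides $Q!$. For each prime, at most $D$ of these numbers therefore contain it to a higher power than $Q!$ does. They all divide $\Delta$, so
\[
g_1\cdots g_Q\le\Delta^D(Q!)^Q.
\]
At least $Q-D\ge8D^2$ integers $k\in[1,Q]$ are at distance at least $1/2$ from all roots of $\chi$. One of them has $g_k\le2^D\mu^{N/4}(Q!)^2$. For this $k$ and every root $\alpha$ we have $|k-\alpha^N|\ge\max(1,|\alpha|^N)/(4Q)$, as one sees by distinguishing whether $|\alpha|^N\le2Q$. Now~\eqref{eq:gcd} gives
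\[
t\ge\frac{\mu^{3N/4}}{(8Q)^D(Q!)^2}.
\]
The denominator is $D^{O(D^2)}$, whereas $\mu^{N/4}\ge D^{\varepsilon D^3/4}$ by Lemma~\ref{lem:mahler}. \qed
\end{proof}

\begin{theorem}[Both Bounds are Optimal]\label{thm:lower}
There is a constant $c>0$ such that, for all large $n$ and all $2\le p\le n$, some satisfiable SLH[$\LA$] conjunction of size at most $n$, with at most $p$ pointer variables, has the following properties.
\begin{enumerate}
\item Every model contains a heap with at least $p^{cn}$ cells.
\item Every encoding over $\LA$ and arrays has size at least $cn\log p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $m,N,k$ as in Lemma~\ref{lem:bezout}. We express $t\ge1$ and equation~\eqref{eq:bezout}, with $\deg u<N$ and $\deg v<D$. A solution exists by B\'ezout's identity over $\mathbb Q$, after clearing denominators.

Cut the coefficients of $u$ into $\lceil N/D\rceil$ blocks of length $D$, padding with zeros. Write each block as a difference of two positive vectors, and multiply each vector by $F$ using Lemma~\ref{lem:multiply}. The copies use separate heap variables and the same $2D+1$ pointers. Each coefficient of $Fu$ receives contributions from at most two blocks. So~\eqref{eq:bezout} becomes $N+D$ equations of constant size, apart from $D$ multiplications by $k$, which cost $O(D\log D)$ in total. The conjunction has size at most $C_0N$ for an absolute constant $C_0$.

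In every model $t\ge D^{\varepsilon N/2}$. The constant term of~\eqref{eq:bezout} reads $t=2u_0+kv_0$, and $v_0$ is the coefficient of $z^N$ in $Eu$. The coefficients of $E$ are nonnegative and sum to at most $4\ell+3\le D$. Hence $t\le11D^3\max_i|u_i|$. Each $u_i$ is a difference of the sizes of two sublists, so some heap has at least $t/(11D^3)$ cells.

Suppose $p$ exceeds a sufficiently large constant $p_0$. Choose the largest $m$ with $D^4\le p$, so that $D\ge p^{1/8}$ and $2D+1\le p$. By Bertrand's postulate, choose a prime $N$ between $n/(2C_0)$ and $n/C_0$. Then $N\ge D^4/(2C_0)\ge D^3$. Both $t$ and the size of some heap are now $p^{\Omega(n)}$ in every model.

For $p\le p_0$, define $t$ by $\Omega(n)$ doublings of $1$ and require $\plen(h,x,\nil)=t$. This gives the same conclusion.

In both cases any encoding is satisfiable and forces $t\ge p^{\Omega(n)}$. By Lemma~\ref{lem:solutions} its size is $\Omega(n\log p)$. \qed
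\end{proof}

\section{Motivation Revisited}

The dense systems described by the code in Section~\ref{sec:motivation} can always be written with $O(\log p)$ constraints per statement on average. Negated and circular equalities between heaps add only a constant factor. The logarithm cannot be removed, even for straight-line code: the only transformers in Theorem~\ref{thm:lower} are updates that each define a fresh heap variable. In particular, the lower bounds hold equally if heap equality is read as identity rather than isomorphism.

The results also give the word length at which a bounded search for counterexamples becomes complete for SLH[$\LA$]. Lengths of $\Theta(n\log p)$ bits are sufficient, and in the worst case necessary.

\section{Related Works}

The closest work is that of David, Kroening and Lewis~\cite{DKL}, and we know of no earlier improvement of their $O(np)$ bound. Replacing unbranched paths by numbers also underlies the counter automata of Bouajjani et al.~\cite{BBHIMV} and the quantitative separation logic of Bozga et al.~\cite{BIP}. Itzhaky et al.~\cite{IBINS} reduce list reachability to effectively propositional logic, and Dac\'ik et al.~\cite{DRVZ} translate Boolean separation logic to SMT through small models. Those two logics have no arithmetic on lengths.

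Logarithmic time per link, cut and path query goes back to Sleator and Tarjan~\cite{ST}. Pieces with at most two boundary vertices come from top trees~\cite{AHLT}. Decompositions that depend only on the stored object and change little under edits are known for sets and sequences~\cite{PT,MSU,GKKLS}, and for trees with named vertices~\cite{ABHVW}. Ours adapts this idea to unnamed cells, unbounded indegree and cycles. Its analysis is a sampling argument in the style of Clarkson and Shor~\cite{CS}.

Our lower bound follows Morgenstern's principle that a short linear computation has small determinants~\cite{Morgenstern}. Chazelle~\cite{Chazelle} used a spectral form of it to prove $\Omega(n\log\log n)$ for offline orthogonal range sums. P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved $\Omega(\log n)$ per operation for dynamic connectivity. Their bound is for online data structures, whereas an encoding sees the whole formula in advance.

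The substitutions of Lemma~\ref{lem:subst} are forms of Rauzy induction~\cite{Rauzy}, and the matrices $M$ are a form of the spectral cocycle of Bufetov and Solomyak~\cite{BS}. Rajabzadeh and Safaee proved that this cocycle has a positive exponent in genus at least two~\cite{RS}. For rotations they found exponent zero on a two-dimensional torus of phases~\cite{RS2}. Lemma~\ref{lem:growth} uses three independent phases, and its gain $\kappa$ would vanish if $a=b$. Averaging a logarithm over a phase to obtain growth is an idea of Herman~\cite{Herman}.

\section{Conclusions}

Over linear arithmetic, an SLH formula of size $n$ with $p$ pointer variables needs, in the worst case, an encoding of size $\Theta(n\log p)$ and a model with $p^{\Theta(n)}$ cells. The upper bound on encodings holds for every richer background theory. The lower bound concerns linear encodings that preserve the numeric variables and pay for the digits of their coefficients. Without arrays, a factor of $\log n$ remains between our bounds. We have not implemented the encoding, and its constants are likely to be large.

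\end{document}
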